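\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Od}{\mathrm{Od}}
\newcommand{\Sy}[1]{\mathrm{S}_{#1}}
\newcommand{\Al}[1]{\mathrm{A}_{#1}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Alg}[1]{\mathbf{Alg}_{#1}}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Uniqueness and transitivity of the discriminant algebra}
\author{Claude}
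\date{Autonomous unpublished manuscript}

\begin{abstract}
Biesel and Gioia attach to each algebra of rank $n$ a quadratic algebra with the same discriminant form, and they have shown that for $n\leq 3$ there is only one way to do so.
We prove that in every rank their operation is the only one that is functorial for norm-preserving homomorphisms and has natural generators.
With no added hypothesis we prove uniqueness in rank $4$, and in every rank on a class of algebras containing all local complete intersections.
We also prove Biesel's conjecture on the discriminant algebra of a tower.
\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

Take an integral basis of a number field and form the matrix of its conjugates.
The determinant is a difference $P-N$, where $P$ collects the terms from even permutations and $N$ those from odd ones.
Both $P+N$ and $PN$ are integers, so $\Z[X]/((X-P)(X-N))$ is a quadratic ring whose discriminant is that of the field.
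This is the usual proof of Stickelberger's congruence.

Owen Biesel and Alberto Gioia \cite{BG1} carry out such a construction for every commutative ring $R$ and every commutative $R$-algebra $A$ that is locally free of rank $n\geq 2$.
Their main theorem provides a quadratic algebra $\Delta_{A/R}$ with an isomorphism $\ext^2\Delta_{A/R}\cong\ext^n A$ that identifies the discriminant forms.
Any rule with this property that respects isomorphisms and base change is called a \emph{discriminant algebra operation}.
Over $\Z$ a quadratic algebra is determined by its discriminant, but this fails over $\F_2$ and over $\Z[\sqrt5]$.
So it is a real question, raised in the introduction of \cite{BG1}, whether there is only one such operation.

In \cite{BG2}, Biesel and Gioia prove uniqueness for $n\leq3$, and they identify $\Delta$ with the earlier constructions of Markus Rost \cite{Rost} and Ottmar Loos \cite{Loos07}.
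As far as we know, no uniqueness theorem has been proved in any higher rank.

Our first result characterizes $\Delta$ in all ranks by two features that it has by construction.
It is \emph{functorial}: a homomorphism of rank-$n$ algebras preserving characteristic polynomials induces one between their discriminant algebras.
It also has \emph{natural generators}: each tuple $(a_1,\dots,a_n)$ determines an element lying over $a_1\wedge\dots\wedge a_n$, the analogue of $P$ above, and these elements are respected by the induced homomorphisms.
Definition \ref{def-functorial} makes both notions precise.

\begin{mainthm}[proven as Theorem \ref{thm-unique}]\label{main-unique}
Let $n\geq2$. Every functorial discriminant algebra operation in rank $n$ that has natural generators is isomorphic to $\Delta$. Exactly one such isomorphism respects the functorial structures.
\end{mainthm}

There is no restriction here on the base ring or on the algebra, and nothing is assumed about the traces, norms or multilinearity of the generators.
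For many base rings the generators can be dispensed with.

\begin{mainthm}[proven as Theorem \ref{thm-functorial}]\label{main-functorial}
Let $D$ be a functorial discriminant algebra operation in rank $n\geq 2$. If $R$ is reduced, or if $2$ is a non-zerodivisor in $R$, then $D(A)$ is canonically isomorphic to $\Delta_{A/R}$ for every $R$-algebra $A$ of rank $n$.
\end{mainthm}

The next result assumes nothing about the operation.

\begin{mainthm}[proven as Theorem \ref{thm-open}]\label{main-open}
In rank $4$ there is exactly one discriminant algebra operation, up to unique isomorphism.
The same holds in every rank on the class of algebras whose geometric fibers of characteristic $2$ are products of local algebras, each of which is a complete intersection, or is generated by two elements, or has dimension $4$.
\end{mainthm}

Theorem \ref{main-open} follows the method of \cite{BG2}, which is to descend an isomorphism from a universal base ring that behaves well at the prime $2$.
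It was suggested there that this might work in rank $4$.
The method cannot work in all ranks, since by a theorem of Joachim Jelisiejew \cite{Jel} the moduli space of algebras of large rank has components lying entirely in characteristic $2$.
For Theorems \ref{main-unique} and \ref{main-functorial} we instead pass to the $\Sy n$-closure of $A$, studied by Daniel Ferrand \cite{Fer} and by Manjul Bhargava and Matthew Satriano \cite{BS}.
Over the closure, $A$ maps to a split algebra, and on split algebras all operations agree.
The closure need not be flat over $R$, but $R$ is locally a direct summand of it, and that is enough.

The same tool upgrades the classical formula for the discriminant of a tower to an isomorphism of quadratic algebras.
Write $\ast$ for the product of quadratic algebras of Loos \cite{Loos96} and John Voight \cite{Voi}, and $\Nm_{B/R}$ for Biesel's norm functor on quadratic algebras \cite{Bie}.

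\begin{mainthm}[proven as Theorem \ref{thm-tower}]\label{main-tower}
Let $B$ be an $R$-algebra of rank $n\geq2$ and $C$ a $B$-algebra of rank $m\geq 2$. There is a canonical isomorphism
\[\Delta_{C/R}\cong\Nm_{B/R}(\Delta_{C/B})\ast\Delta_{B/R}^{\ast m}.\]
\end{mainthm}

For \'etale algebras this is due to William Waterhouse \cite{Wat}.
The general compatibility was conjectured in \cite{Bie}.

Section \ref{sec-def} fixes the definitions, and Section \ref{sec-closure} compares an arbitrary functorial operation with $\Delta$ over the $\Sy n$-closure.
We prove Theorem \ref{main-unique} in Section \ref{sec-unique}, Theorems \ref{main-functorial} and \ref{main-open} in Section \ref{sec-fewer}, and Theorem \ref{main-tower} in Section \ref{sec-tower}.

We do not settle uniqueness for arbitrary operations on all algebras of rank $n\geq5$.
By Theorem \ref{main-unique}, uniqueness up to isomorphism is equivalent to the assertion that every operation admits a functorial structure with natural generators.

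\section{Defining discriminant algebra operations}\label{sec-def}

All rings and algebras are commutative and unital.
Let $A$ be an $R$-algebra of rank $n\geq2$, that is, locally free of rank $n$ as a module.
For a tuple $a=(a_1,\dots,a_n)\in A^n$ we write
\[a^\otimes=a_1\otimes\dots\otimes a_n,\qquad a^\wedge=a_1\wedge\dots\wedge a_n.\]
The discriminant form is $\delta_A(a^\wedge,b^\wedge)=\det(\Tr(a_ib_j))_{ij}$.
For $b\in A$, let $b^{(j)}\in A^{\otimes n}$ have $b$ in the $j$th factor and $1$ elsewhere.

Let $z=(z_{ij})$ be an $n\times n$ matrix of indeterminates.
For $p\in\Z[z]$ we write $p[a]\in A^{\otimes n}$ for the result of substituting $a_i^{(j)}$ for $z_{ij}$.
If $p$ is invariant under permuting the columns of $z$, then $p[a]$ is a symmetric tensor.
Let $\gamma_+$ and $\gamma_-$ be the sums of the monomials $\prod_j z_{w(j)j}$ over even and odd permutations $w$, so that
\[\det z=\gamma_+-\gamma_-,\qquad \per z=\gamma_++\gamma_-.\]

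The norm of $A$ gives rise to the \emph{Ferrand homomorphism} $\Phi_A\colon(A^{\otimes n})^{\Sy n}\to R$, and the algebra of Biesel and Gioia is
\[\Delta_A=\Delta_{A/R}=(A^{\otimes n})^{\Al n}\otimes_{(A^{\otimes n})^{\Sy n}}R.\]
We denote the class of $\gamma_+[a]$ in $\Delta_A$ by $\dot\gamma(a)$.
Here is what we use from their paper.

\begin{proposition}[{\cite[Sections 2--4, Theorem 6.1, Proposition 7.1]{BG1}}]\label{facts}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The $R$-algebra $(A^{\otimes n})^{\Sy n}$ is generated by the coefficients of the polynomials $\prod_j(X-b^{(j)})$ for $b\in A$, and $\Phi_A$ carries this polynomial to the characteristic polynomial of $b$. The formation of $(A^{\otimes n})^{\Sy n}$, $\Phi_A$ and $\Delta_A$ commutes with base change.
\item The projection $\pi\colon A^{\otimes n}\to\ext^nA$ satisfies $\pi(gu)=\Phi_A(g)\pi(u)$ for every symmetric tensor $g$ and every tensor $u$.
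\item The algebra $\Delta_A$ has rank $2$. There is an isomorphism $\ext^2\Delta_A\to\ext^nA$ sending $1\wedge\dot\gamma(a)$ to $a^\wedge$, and it identifies the discriminant forms. The trace and norm of $\dot\gamma(a)$ are $\Phi_A((\gamma_++\gamma_-)[a])$ and $\Phi_A((\gamma_+\gamma_-)[a])$.
\item For a homomorphism $f\colon A\to A'$ of rank-$n$ $R$-algebras, the following are equivalent: $f$ preserves norms after every base change; $f$ preserves the characteristic polynomials of a set of module generators of $A$; $\Phi_{A'}\circ f^{\otimes n}=\Phi_A$ on symmetric tensors.
\end{enumerate}
\end{proposition}

We call the homomorphisms in (d) \emph{norm-preserving}, dropping the word ``universally'' used in \cite{BG1}.

\begin{definition}[{cf.\ \cite[Definition 1.2]{BG2}}]
A \emph{discriminant algebra operation} $D$ in rank $n$ assigns to each rank-$n$ algebra $A$ over each ring $R$ a quadratic $R$-algebra $D(A)$ and an isomorphism $\ext^2D(A)\cong\ext^nA$ identifying the discriminant forms.
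These data are required to be coherently compatible with isomorphisms and base change, so that $D$ is a morphism of fibered categories.

An element $y\in D(A)$ \emph{lies over} $\xi\in\ext^nA$ if $1\wedge y$ corresponds to $\xi$.
Given a second operation $D'$, an algebra isomorphism $D(A)\to D'(A)$ is \emph{strict} if it induces the identity on $\ext^nA$.
An \emph{isomorphism of operations} is a family of strict isomorphisms compatible with isomorphisms of algebras and with base change.
\end{definition}

Two elements lying over the same $\xi$ differ by an element of $R$.
If $\xi$ generates $\ext^nA$ and $y$ lies over it, then $\{1,y\}$ is a basis of $D(A)$, and the trace $t$ and norm $\nu$ of $y$ satisfy $t^2-4\nu=\delta_A(\xi,\xi)$.
Let $y'\in D'(A)$ also lie over $\xi$, with trace $t'$ and norm $\nu'$.
The strict isomorphisms are then the maps $y\mapsto y'+c$, where $c\in R$ satisfies
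\begin{equation}\label{eq-strict}
t=t'+2c,\qquad \nu=\nu'+ct'+c^2.
\end{equation}

\begin{definition}\label{def-functorial}
An operation $D$ is \emph{functorial} if it is equipped with a norm-preserving homomorphism $D(f)\colon D(A)\to D(A')$ for each norm-preserving $f\colon A\to A'$, subject to the following conditions.
The map $D(f)$ induces $\ext^nf$ on top exterior powers, it is the given map when $f$ is an isomorphism, and it is compatible with composition and base change.

A system of \emph{natural generators} for a functorial operation is a choice of an element $x(a)\in D(A)$ lying over $a^\wedge$, for all $R$, $A$ and $a\in A^n$, that commutes with base change and satisfies $D(f)(x(a))=x(f(a))$.
\end{definition}

\begin{example}
By Proposition \ref{facts}(d), a norm-preserving $f$ induces a homomorphism $\Delta_f$ sending $\dot\gamma(a)$ to $\dot\gamma(f(a))$.
These two elements have the same trace and norm by (c), so $\Delta_f$ is norm-preserving.
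Hence $\Delta$ is functorial, with natural generators $\dot\gamma$.
\end{example}

Call a ring $R$ \emph{good} if $2$ is a non-zerodivisor in $R$ and $R/2R$ is reduced (possibly zero).
The next lemma is \cite[Lemma 3.2]{BG2}, with the ideal $2R$ assumed radical rather than prime.

\begin{lemma}\label{lem-good}
If $R$ is good, there is exactly one strict isomorphism $D(A)\to D'(A)$.
\end{lemma}
\begin{proof}
Localizations of $R$ are good, so we may assume that $\ext^nA$ is free.
From $t^2-4\nu=t'^2-4\nu'$ we get $(t-t')^2\in2R$.
Hence $t=t'+2c$ for a unique $c\in R$.
Substituting gives $4\nu=4(\nu'+ct'+c^2)$, and we may cancel $4$.
\end{proof}

\section{Understanding the \texorpdfstring{$\Sy n$}{Sn}-closure}\label{sec-closure}

Let $S$ be an $R$-algebra.
A \emph{full set of sections} of $A$ with values in $S$ is a list of $R$-algebra homomorphisms $\chi_1,\dots,\chi_n\colon A\to S$ such that the characteristic polynomial of each $b\in A$ becomes $\prod_j(X-\chi_j(b))$ in $S[X]$.
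Equivalently, the induced map $S\otimes_RA\to S^n$ is norm-preserving.
By Proposition \ref{facts}(a), the homomorphism $\chi_1\otimes\dots\otimes\chi_n\colon A^{\otimes n}\to S$ then agrees with $\Phi_A$ on symmetric tensors.
It therefore induces a homomorphism
\begin{equation}\label{eq-root}
\Delta_A\to S,\qquad \dot\gamma(a)\mapsto\gamma_+\bigl((\chi_j(a_i))_{ij}\bigr).
\end{equation}
The trace and norm of $\dot\gamma(a)$ become the values of $\gamma_++\gamma_-$ and $\gamma_+\gamma_-$ at the same matrix.

The \emph{$\Sy n$-closure} of $A$ is
\[G=G(A/R)=A^{\otimes n}\otimes_{(A^{\otimes n})^{\Sy n}}R.\]
It commutes with base change, and the maps $b\mapsto b^{(j)}$ form a full set of sections with values in $G$.
Write $\varphi\colon G\otimes_RA\to G^n$ for the corresponding norm-preserving homomorphism.

The following lemma is a direct consequence of \cite[Lemma 4.2]{BG1}, and we do not claim it as new.

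\begin{lemma}\label{lem-faithful}
The map $\pi$ factors through $G$. If $A$ has a basis $\theta=(\theta_1,\dots,\theta_n)$, then
\[\pi(g\,\theta^\otimes)=\rho(g)\,\theta^\wedge\]
defines an $R$-linear map $\rho\colon G\to R$ with $\rho(1)=1$. For every $A$, the map $R\to G$ is injective.
\end{lemma}
\begin{proof}
The kernel of $A^{\otimes n}\to G$ is spanned by the elements $(g-\Phi_A(g))u$ with $g$ symmetric, and $\pi$ kills these by Proposition \ref{facts}(b).
The second statement follows because $\theta^\wedge$ is a basis of $\ext^nA$.
Injectivity may be checked locally on $R$, where $\rho$ is a left inverse.
\end{proof}

Now let $D$ be any operation.
By Lemma \ref{lem-good} there is a unique strict isomorphism $D(\Z^n)\to\Delta_{\Z^n}$.
Being unique, it commutes with the automorphisms induced by permuting the factors of $\Z^n$.
Base change gives, for every ring $S$, a strict $\Sy n$-equivariant isomorphism
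\[\kappa\colon D(S^n)\to\Delta_{S^n/S}.\]
If $D$ is functorial, we can form the composite
\[\sigma_D\colon D(A)\longrightarrow D(G\otimes_RA)\xrightarrow{D(\varphi)}D(G^n)\xrightarrow{\ \kappa\ }\Delta_{G^n/G}.\]
This is an $R$-algebra homomorphism, compatible with isomorphisms and base change.
For $D=\Delta$ we have $\sigma_\Delta(\dot\gamma(a))=\dot\gamma(\varphi(a))$.

\begin{lemma}\label{lem-r}
Let $D$ be functorial, let $a\in A^n$, and let $y\in D(A)$ lie over $a^\wedge$.
\begin{enumerate}[label=(\alph*)]
\item The difference $r=\sigma_D(y)-\sigma_\Delta(\dot\gamma(a))$ belongs to $G$, and in $G$ we have
\[\Tr(y)=\Tr(\dot\gamma(a))+2r,\qquad \Nm(y)=\Nm(\dot\gamma(a))+r\Tr(\dot\gamma(a))+r^2.\]
\item If $y'$ also lies over $a^\wedge$ and $\sigma_D(y')=\sigma_D(y)$, then $y'=y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both terms of the difference lie over $\varphi(a)^\wedge$, so $r\in G$.
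The two equations hold because $D(\varphi)$, $\Delta_\varphi$ and $\kappa$ preserve characteristic polynomials.

(b) The difference $y'-y$ is an element of $R$ that vanishes in $G$. Apply Lemma \ref{lem-faithful}.
\end{proof}

Thus the equations \eqref{eq-strict} always have a solution in $G$.
The task in the next two sections is to find one in $R$.

\section{Proof of Theorem \ref*{main-unique}}\label{sec-unique}

\begin{theorem}\label{thm-unique}
Let $D$ be a functorial operation in rank $n\geq2$ with natural generators $x$.
There is exactly one isomorphism of operations $\alpha\colon\Delta\to D$ such that $\alpha\circ\Delta_f=D(f)\circ\alpha$ for all norm-preserving $f$.
It is given by
\[\alpha(\dot\gamma(a))=x(a)-\Phi_A(p[a])\]
for a polynomial $p\in\Z[z]$ that is invariant under column permutations and independent of $R$ and $A$.
\end{theorem}

We first read off $p$ from the split algebra, and then use Lemma \ref{lem-r} to pass to an arbitrary algebra.

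\begin{lemma}\label{lem-p}
There is a polynomial $p\in\Z[z]$, invariant under column permutations, such that
\[\sigma_D(x(a))=\sigma_\Delta(\dot\gamma(a))+\Phi_A(p[a])\]
for all $R$, $A$ and $a\in A^n$.
\end{lemma}
\begin{proof}
Regard the rows of $z$ as a tuple of $n$ elements of the split algebra $\Z[z]^n$.
The elements $\kappa(x(z))$ and $\dot\gamma(z)$ lie over $z^\wedge$, so
\begin{equation}\label{eq-p}
\kappa(x(z))=\dot\gamma(z)+p(z)
\end{equation}
for some $p\in\Z[z]$.
By base change, \eqref{eq-p} remains true when $z$ is replaced by any $n\times n$ matrix over any ring.

Let $w$ be an automorphism of $\Z[z]^n$ that permutes the factors, so that $w(z)$ is $z$ with its columns permuted.
Apply $\Delta_w$ to \eqref{eq-p}.
Since $\kappa$ is equivariant and $x$ and $\dot\gamma$ are natural, we get
\[\kappa(x(w(z)))=\dot\gamma(w(z))+p(z).\]
Comparison with \eqref{eq-p} for the matrix $w(z)$ shows that $p(w(z))=p(z)$.

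Finally let $a\in A^n$. By naturality $\sigma_D(x(a))=\kappa(x(\varphi(a)))$.
The tuple $\varphi(a)$ is the matrix $(a_i^{(j)})_{ij}$ over $G$.
The value of $p$ at this matrix is the image in $G$ of the symmetric tensor $p[a]$, which is $\Phi_A(p[a])$.
So \eqref{eq-p} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
Put $x'(a)=x(a)-\Phi_A(p[a])$.
By Proposition \ref{facts}(a) and (d) this is again a system of natural generators, and by Lemma \ref{lem-p}
\begin{equation}\label{eq-normalized}
\sigma_D(x'(a))=\sigma_\Delta(\dot\gamma(a)).
\end{equation}

Suppose first that $A$ has a basis $\theta$.
By Lemma \ref{lem-r}(a), the elements $x'(\theta)$ and $\dot\gamma(\theta)$ have the same trace and norm in $G$.
By Lemma \ref{lem-faithful} the same holds in $R$.
So $\dot\gamma(\theta)\mapsto x'(\theta)$ defines a strict isomorphism $\alpha\colon\Delta_A\to D(A)$, and $\sigma_D\circ\alpha=\sigma_\Delta$.
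For any tuple $a$, the elements $\alpha(\dot\gamma(a))$ and $x'(a)$ lie over $a^\wedge$ and have the same image under $\sigma_D$, by \eqref{eq-normalized}.
They are equal by Lemma \ref{lem-r}(b).

In particular $\alpha$ does not depend on $\theta$.
For general $A$ the local isomorphisms therefore glue to a strict isomorphism sending each $\dot\gamma(a)$ to $x'(a)$.
Since $\Delta_A$ is spanned by $1$ and the $\dot\gamma(a)$, and both $\dot\gamma$ and $x'$ are natural, $\alpha$ commutes with base change and with all norm-preserving homomorphisms.

Let $\alpha'$ be another such isomorphism.
On $\Z^n$ it is $\kappa^{-1}$ by Lemma \ref{lem-good}, hence also on $G^n$.
Compatibility with $\varphi$ then gives $\sigma_D\circ\alpha'=\sigma_\Delta$.
Lemma \ref{lem-r}(b) shows that $\alpha'(\dot\gamma(a))=x'(a)$ for all $a$, so $\alpha'=\alpha$.
\end{proof}

\section{Proofs of Theorems \ref*{main-functorial} and \ref*{main-open}}\label{sec-fewer}

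Let $D$ be a functorial operation for which no generators are given.
We use $\pi$ to construct candidates.

Suppose that $A$ has a basis $\theta$. Choose $y\in D(A)$ over $\theta^\wedge$, and put
\[r=\sigma_D(y)-\sigma_\Delta(\dot\gamma(\theta))\in G.\]
Define $\ell\colon G\to R$ by $\pi(g)=\ell(g)\theta^\wedge$.
For $a\in A^n$ there is a unique $e\in R$ with $\dot\gamma(a)=\ell(a^\otimes)\dot\gamma(\theta)+e$, and we set
\begin{equation}\label{eq-x}
x(a)=\ell(a^\otimes)\,y+e-\ell(r\,a^\otimes).
\end{equation}

This element lies over $a^\wedge$ and does not depend on $(\theta,y)$.
Indeed, a second choice satisfies $y'=dy+b$ and $\dot\gamma(\theta')=d\dot\gamma(\theta)+b'$ with $d\in R^\times$ and $b,b'\in R$. Then
\[r'=dr+b-b',\qquad \ell'=d^{-1}\ell,\qquad e'=e-d^{-1}b'\ell(a^\otimes),\]
and substitution leaves \eqref{eq-x} unchanged.
By gluing, $x(a)$ is defined for every $A$, and it commutes with isomorphisms and base change.
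We do not know whether it commutes with all norm-preserving homomorphisms, which is why the next theorem has a hypothesis on $R$.

\begin{theorem}\label{thm-functorial}
Let $D$ be functorial. Suppose that $2$ is a non-zerodivisor in $R$, or that $R$ is reduced.
Then for every $R$-algebra $A$ of rank $n$ there is a strict isomorphism $\Delta_A\to D(A)$ sending each $\dot\gamma(a)$ to the element $x(a)$ of \eqref{eq-x}.
\end{theorem}
\begin{proof}
Over an arbitrary base ring, define two kinds of \emph{defects} in $R$.
For any tuple $a$ put
\[q(a)=\Nm(x(a))-\Nm(\dot\gamma(a)).\]
If $a$ has two equal entries, then $x(a)$ and $\dot\gamma(a)$ belong to $R$, and we put
\[h(a)=\dot\gamma(a)-x(a).\]
The defects commute with isomorphisms and base change, and they all vanish if the required isomorphism exists.

That isomorphism is unique if it exists, so we may work locally and use the notation of \eqref{eq-x}.
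We have $x(\theta)=y-\rho(r)$.
Applying $\rho$ to the trace equation of Lemma \ref{lem-r}(a) gives
\begin{equation}\label{eq-trace}
\Tr(x(\theta))=\Tr(\dot\gamma(\theta)).
\end{equation}

We claim that the isomorphism exists as soon as $q(\theta)$ and all $h(a)$ vanish.
By \eqref{eq-trace} and $q(\theta)=0$, the assignment $\dot\gamma(\theta)\mapsto x(\theta)$ is a strict isomorphism.
The kernel of $A^{\otimes n}\to\ext^nA$ is spanned by the tensors $a^\otimes$ with two equal entries, and for these $\ell(ra^\otimes)=h(a)=0$.
Hence $\ell(ru)=\rho(r)\ell(u)$ for all $u\in A^{\otimes n}$.
Now \eqref{eq-x} reads $x(a)=\ell(a^\otimes)x(\theta)+e$, which is the image of $\dot\gamma(a)$. This proves the claim.

Lemma \ref{lem-r}(a) shows that $2r\in R$, so $2h(a)=0$.
Equation \eqref{eq-trace} and the equality of discriminants give $4q(\theta)=0$.
This proves the theorem when $2$ is a non-zerodivisor. In particular, all defects vanish over such rings.

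A reduced ring embeds in a product of algebraically closed fields.
It therefore remains to show that the defects vanish when $R$ is an algebraically closed field $K$.
Write $A=K^s\oplus\mathfrak n$, where $K^s$ is spanned by the primitive idempotents and $\mathfrak n$ is the nilradical.
Inside $A[T,T^{-1}]$ consider the Rees-type algebra
\[\tilde A=K[T]^s\oplus\tilde{\mathfrak n},\qquad \tilde{\mathfrak n}=\sum_{j\geq1}T^{1-2j}\,\mathfrak n^j[T].\]
Since $\tilde{\mathfrak n}^2\subseteq T\tilde{\mathfrak n}$, this is a $K[T]$-subalgebra.
It is free of rank $n$, it contains $A$, and $\tilde A[T^{-1}]=A[T,T^{-1}]$.
So a defect of a tuple $a\in A^n$, computed in $\tilde A$, is a constant polynomial equal to the same defect computed in $A$.

We may thus evaluate it at $T=0$.
The algebra $\tilde A/T\tilde A$ is a product of algebras $K\oplus V$ with $V^2=0$, so it is a base change of an algebra over $\Z$.
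Together with the tuple, it is then a base change of an algebra and a tuple over a polynomial ring over $\Z$, and equal entries can be kept equal.
The defects vanish there, as we have already shown.
\end{proof}

We turn to operations with no functorial structure.
Let $\Alg n$ be the algebraic stack of rank-$n$ algebras.
It has a smooth cover by the affine scheme $\Spec\mathcal B_n$ of multiplication tables on a basis $1,e_1,\dots,e_{n-1}$; see \cite{Poo}.

Pl\"ucker relations among the structure constants of a quartic ring appear in Bhargava's work \cite{Bha}, and the corresponding singularity of the Hilbert scheme of four points was described by Sheldon Katz \cite{Katz}.
We need an equality of ideals over $\Z$, so we give the computation.

\begin{proposition}\label{prop-quartic}
The ring $\mathcal B_4$ is a polynomial ring in three variables over the homogeneous coordinate ring of the Grassmannian $\mathrm{Gr}(2,6)$ over $\Z$.
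In particular, $\mathcal B_4$ is flat over $\Z$ and $\mathcal B_4/2\mathcal B_4$ is a domain.
\end{proposition}
\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$, write a commutative unital multiplication as
\begin{align*}
e_i^2&=c_{ii}+s_ie_i+a_{ij}e_j+a_{ik}e_k,\\
e_ie_j&=c_{ij}+d_{ji}e_i+d_{ij}e_j+b_ke_k,\qquad c_{ij}=c_{ji}.
\end{align*}
In any algebra the associator $[x,y,z]=(xy)z-x(yz)$ satisfies
\[w[x,y,z]+[w,x,y]z=[wx,y,z]-[w,xy,z]+[w,x,yz].\]
If all associators are scalars, then taking $z=e_i$ and $w=e_j$ and comparing coefficients of $e_j$ shows that they are all zero.
So we need only impose associativity on the coefficients of $e_1,e_2,e_3$.

Put $p_i=s_i-d_{ij}-d_{ik}$.
The coefficients of $e_k$, $e_j$ and $e_i$ in $e_i^2e_j=e_i(e_ie_j)$ give
\begin{align}
0&=a_{ij}a_{jk}+b_kp_i+a_{ik}(d_{jk}-d_{ji}),\label{q1}\\
c_{ii}&=d_{ij}^2-s_id_{ij}+b_jb_k+a_{ij}(d_{ji}-s_j)-a_{ik}d_{kj},\label{q2}\\
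c_{ij}&=a_{ij}a_{ji}+a_{ik}b_i-d_{ij}d_{ji}-b_kd_{ki}.\label{q3}
\end{align}
The coefficient of $e_k$ in $(e_ie_j)e_k=e_i(e_je_k)$ gives
\begin{equation}\label{q4}
c_{ij}=d_{ik}d_{jk}+d_{kj}b_k+a_{ik}b_i-d_{ji}d_{ik}-d_{ij}d_{jk}-b_ks_k.
\end{equation}
As $(i,j,k)$ runs over all orderings, these are all the conditions.

From now on let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$, and put $q_i=d_{ij}-d_{ik}$.
Over $\Z$ we may replace the nine variables $s_i,d_{ij},d_{ik}$ by $p_i,q_i,d_{ik}$.
Eliminating the constants $c_{ii}$ and $c_{ij}$ leaves the following fifteen relations, three from each line:
\[
\begin{array}{l@{\qquad}l}
a_{ij}a_{jk}+b_kp_i+a_{ik}q_j=0, & \{i,j,j',k'\}\\
a_{ik}a_{kj}+b_jp_i-a_{ij}q_k=0, & \{i,k,j',k'\}\\
p_iq_i+a_{ij}p_j-a_{ik}p_k=0, & \{i,i',j',k'\}\\
a_{ik}b_i-a_{jk}b_j-b_kq_k=0, & \{i,j,k,k'\}\\
a_{ij}a_{ji}+b_kp_k+q_iq_j=0. & \{i,j,i',j'\}
\end{array}
\]
The first two lines are \eqref{q1}.
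The third equates the two expressions \eqref{q2} for $c_{ii}$, and the fourth equates the two expressions \eqref{q3} for $c_{ij}=c_{ji}$.
The fifth is the difference of \eqref{q3} and \eqref{q4}, which is symmetric in $i$ and $j$.
The three variables $d_{ik}$ no longer occur.

Define an alternating matrix $\lambda$ with index set $\{1,2,3,1',2',3'\}$ by
\[\lambda_{ij}=b_k,\quad \lambda_{i'j'}=-p_k,\quad \lambda_{ii'}=q_i,\quad \lambda_{ij'}=a_{ij},\quad \lambda_{ik'}=-a_{ik}.\]
Up to sign, each relation above is the Pl\"ucker quadric
$\lambda_{\alpha\beta}\lambda_{\gamma\delta}-\lambda_{\alpha\gamma}\lambda_{\beta\delta}+\lambda_{\alpha\delta}\lambda_{\beta\gamma}$
on the four indices printed beside it, and each of the fifteen four-element subsets occurs once.
By the straightening law \cite[Sections 4 and 5]{BV}, the quotient of $\Z[\lambda]$ by these quadrics is the homogeneous coordinate ring of $\mathrm{Gr}(2,6)$, it is a free $\Z$-module, and its base change to any field is a domain.
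\end{proof}

\begin{theorem}\label{thm-open}
Let $n\geq2$. There is an open substack $\mathcal U\subseteq\Alg n$ on which any two discriminant algebra operations are uniquely isomorphic, and which contains every algebra with the following property: each local factor of each geometric fiber of characteristic $2$ is a complete intersection, or is generated by two elements, or has dimension $4$.
For $n=4$ we have $\mathcal U=\Alg4$.
\end{theorem}
\begin{proof}
Goodness ascends along smooth morphisms and descends along smooth surjections, so it makes sense for algebraic stacks.
Put $\mathcal V_4=\Alg4$.
For $k\neq4$, let $\mathcal V_k$ be the open substack of $\Alg k$ on which each geometric fiber is a local complete intersection or is generated by two elements.

For $k\neq 4$ the stack $\mathcal V_k$ is smooth over $\Z$.
Indeed, the Hilbert scheme of $k$ points in $\mathbb A^d_\Z$ is open in a vector bundle over $\Alg k$, and its image consists of the algebras whose geometric fibers have $d$ generators.
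It is smooth over $\Z$ at local complete intersections, whose equations can be lifted freely, and it is smooth everywhere when $d=2$ \cite{Fog}.

Together with Proposition \ref{prop-quartic}, this shows that each $\mathcal V_k$ is flat over $\Z$ with reduced fiber over $\F_2$.
Since $\F_2$ is perfect, finite products of these stacks are good.
For $k_1+\dots+k_s=n$, the product map
\[\mathcal V_{k_1}\times\dots\times\mathcal V_{k_s}\to\Alg n\]
is \'etale, because idempotents lift uniquely along nilpotent thickenings.
Let $\mathcal U$ be the union of the images of all these maps and the locus where $2$ is invertible.
It is open and good.
Its objects are exactly the algebras described in the statement, since a local algebra of dimension at most $3$ over an algebraically closed field has two generators.
For $n=4$ it is all of $\Alg4$.

Choose a smooth cover $X\to\mathcal U$ by a scheme.
Both $X$ and $X\times_{\mathcal U}X$ are good.
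By Lemma \ref{lem-good}, two given operations have exactly one strict isomorphism over $X$, and its two pullbacks to $X\times_{\mathcal U}X$ agree.
So it descends to an isomorphism over $\mathcal U$.
This is the only one, since any other has the same pullback to $X$.
\end{proof}

\section{The discriminant algebra of a tower}\label{sec-tower}

A \emph{generator} of a quadratic algebra is an element $x$ such that $\{1,x\}$ is a basis.
We say that it has \emph{type} $(t,\nu)$ if its trace is $t$ and its norm is $\nu$, and we write $\bar x=t-x$.
Both constructions in Theorem \ref{main-tower} are described by generators locally on $R$, together with a gluing rule.

If $x\in Q$ and $x'\in Q'$ have types $(t,\nu)$ and $(t',\nu')$, then $Q\ast Q'$ has a generator $x\ast x'$ of type
\[(tt',\ \nu t'^2+\nu't^2-4\nu\nu').\]
Under a change of generators,
\[(ux+c)\ast(u'x'+c')=uu'\,(x\ast x')+uc't+u'ct'+2cc';\]
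see \cite{Loos96,Voi}.

Let $B$ be an $R$-algebra of rank $n$, and write $\mathrm N$ for the norm $B[X]\to R[X]$.
If a quadratic $B$-algebra $Q$ has a generator $x$ of type $(t,\nu)$, then $\Nm_{B/R}(Q)$ has a generator $\langle x\rangle$ of type
\[\left(\mathrm N(t),\ \left.\frac{\mathrm N(t^2+X\nu)-\mathrm N(t^2)}{X}\right|_{X=-4}\right).\]
Under a change of generator,
\[\langle ux+c\rangle=\mathrm N(u)\langle x\rangle+\left.\frac{\mathrm N(ut+Xc)-\mathrm N(ut)}{X}\right|_{X=2};\]
see \cite[Section 3]{Bie}.

Given pairs $(P_1,N_1),\dots,(P_k,N_k)$, let $\Ev$ and $\Od$ be the sums of the terms in the expansion of $\prod_j(P_j+N_j)$ that have an even and an odd number of factors $N_j$. Thus
\begin{equation}\label{eq-evod}
\Ev\pm\Od=\prod_j(P_j\pm N_j).
\end{equation}

\begin{lemma}\label{lem-evod}
Let $Q$ be a quadratic $B$-algebra and $Q'$ a quadratic $R$-algebra, with generators $x$ and $x'$.
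Let $\beta_1,\dots,\beta_n$ be a full set of sections of $B$ with values in $S$.
Let $\tau_j\colon Q\to S$ be a ring homomorphism extending $\beta_j$, and let $\tau'\colon Q'\to S$ be an $R$-algebra homomorphism.
Form $\Ev$ and $\Od$ from the $n$ pairs $(\tau_j(x),\tau_j(\bar x))$ and $m$ copies of $(\tau'(x'),\tau'(\bar x'))$.

Then the generator $y=\langle x\rangle\ast x'\ast\dots\ast x'$ of $E=\Nm_{B/R}(Q)\ast Q'^{\ast m}$ has trace $\Ev+\Od$ and norm $\Ev\cdot\Od$ in $S$.
The resulting homomorphism $\tau_E\colon E\to S$, $y\mapsto\Ev$, does not depend on $x$ and $x'$.
\end{lemma}
\begin{proof}
A change of generators replaces each pair $(P_j,N_j)$ by $(u_jP_j+c_j,u_jN_j+c_j)$, and replaces $y$ by $\tilde y=uy+c$.
In $S[X]$ the norm $\mathrm N$ is the product of the $\beta_j$.
The formulas above therefore express the images in $S$ of $u$, $c$, and the types of $y$ and $\tilde y$ as integer polynomials in the $P_j,N_j,u_j,c_j$.
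These polynomials depend only on $m$ and $n$.

So the claims are polynomial identities over $\Z$, and we may check them after inverting $2$.
The formulas then say that traces multiply, that discriminants multiply, that $u=\prod_ju_j$, and that $\Tr(\tilde y)=u\Tr(y)+2c$.
By \eqref{eq-evod}, the trace of $y$ is $\Ev+\Od$ and its discriminant is $(\Ev-\Od)^2$, so its norm is $\Ev\cdot\Od$.
Finally, the new value $\widetilde{\Ev}$ of $\Ev$ satisfies
\[2\,\widetilde{\Ev}=\Tr(\tilde y)+\prod_ju_j(P_j-N_j)=2(u\Ev+c).\qedhere\]
\end{proof}

\begin{theorem}\label{thm-tower}
Let $B$ be an $R$-algebra of rank $n\geq2$ and $C$ a $B$-algebra of rank $m\geq2$.
There is an $R$-algebra isomorphism
\[\Delta_{C/R}\longrightarrow E=\Nm_{B/R}(\Delta_{C/B})\ast\Delta_{B/R}^{\ast m}\]
that commutes with base change and with isomorphisms of towers.
\end{theorem}
\begin{proof}
We first split the tower.
Let $S_0=G(B/R)$, with its full set of sections $\beta_1,\dots,\beta_n$.
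For $j=1,\dots,n$, let $S_j$ be the $\Sy m$-closure of $S_{j-1}\otimes_{B,\beta_j}C$ over $S_{j-1}$, and put $S=S_n$.
By Lemma \ref{lem-faithful}, $R\to S$ is injective.

For each $j$ we have a full set of sections $\chi_{j1},\dots,\chi_{jm}\colon C\to S$ of $C$ over $B$, all extending $\beta_j$.
By transitivity of norms, the $mn$ maps $\chi_{ji}$ form a full set of sections of $C$ over $R$.
We order pairs of indices lexicographically.
From \eqref{eq-root} we obtain homomorphisms
\[\tau_j\colon\Delta_{C/B}\to S,\qquad \tau'\colon\Delta_{B/R}\to S,\qquad \tau_C\colon\Delta_{C/R}\to S.\]

After localizing $R$, we may choose an $R$-basis $b$ of $B$ and a $B$-basis $c$ of $C$, because a finite algebra over a local ring is semilocal.
Then $bc=(b_kc_l)_{(k,l)}$ is an $R$-basis of $C$. We get generators
\[x=\dot\gamma(bc)\in\Delta_{C/R},\qquad y=\langle\dot\gamma(c)\rangle\ast\dot\gamma(b)\ast\dots\ast\dot\gamma(b)\in E,\]
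and Lemma \ref{lem-evod} provides $\tau_E\colon E\to S$.
We will show that $e=\tau_C(x)-\tau_E(y)$ belongs to $R$ and that $x\mapsto y+e$ is an isomorphism.

Take an $n\times n$ matrix $v$ and $m\times m$ matrices $w^1,\dots,w^n$ of indeterminates, which will be specialized by
\[v_{kj}\mapsto\beta_j(b_k),\qquad w^j_{li}\mapsto\chi_{ji}(c_l).\]
Let $M$ be the matrix with entry $v_{kj}w^j_{li}$ in row $(k,l)$ and column $(j,i)$.
Form $\Ev$ and $\Od$ from the pairs $(\gamma_+(w^j),\gamma_-(w^j))$ and $m$ copies of $(\gamma_+(v),\gamma_-(v))$.
The matrix $M$ is the product of $v\otimes I_m$ and the block diagonal matrix with blocks $w^j$. Hence
\[\gamma_+(M)-\gamma_-(M)=\det(v)^m\prod_j\det(w^j)=\Ev-\Od.\]
We may therefore define an integer polynomial
\begin{equation}\label{eq-towerp}
p=\gamma_+(M)-\Ev=\gamma_-(M)-\Od,
\end{equation}
and it specializes to $e$. Adding the two expressions gives
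\[2p=\per(M)-\per(v)^m\prod_j\per(w^j).\]
The right-hand side is unchanged when the columns of one $w^j$ are permuted, and when the columns of $v$ and the matrices $w^j$ are permuted simultaneously.
The same is then true of $p$.

These permutations act on the monomial basis. So the invariance says that $p\in(W^{\otimes n})^{\Sy n}$, where $W$ is the ring of polynomials in one column $(v_k)$ and one matrix $(w_{li})$ that are invariant under column permutations of the matrix.
Define a homomorphism $\psi\colon W\to B$ by sending $v_k$ to $b_k$ and each invariant polynomial $g(w)$ to $\Phi_{C/B}(g[c])$.
Since $\chi_{j1},\dots,\chi_{jm}$ is a full set of sections, $\beta_j\circ\psi$ is our specialization on the $j$th factor of $W^{\otimes n}$.
The tensor $\psi^{\otimes n}(p)\in B^{\otimes n}$ is symmetric, and so
\begin{equation}\label{eq-e}
e=(\beta_1\otimes\dots\otimes\beta_n)\bigl(\psi^{\otimes n}(p)\bigr)=\Phi_{B/R}\bigl(\psi^{\otimes n}(p)\bigr)\in R.
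\end{equation}

By \eqref{eq-towerp} and Lemma \ref{lem-evod}, the elements $x$ and $y+e$ have the same characteristic polynomial over $S$, hence over $R$.
So $x\mapsto y+e$ defines an isomorphism $\alpha$, and $\tau_E\circ\alpha=\tau_C$.

It remains to glue.
Changing $b$ by $g\in\mathrm{GL}_n(R)$ multiplies both $1\wedge x$ and $1\wedge y$ by $\det(g)^m$.
Changing $c$ by $h\in\mathrm{GL}_m(B)$ multiplies both by $\mathrm N(\det h)$, by transitivity of determinants \cite[III, \S9.4]{Bou}.
Two choices of bases thus give isomorphisms that agree on top exterior powers, so their difference takes values in $R$.
That difference is killed by $\tau_E$, which does not depend on the bases and is injective on $R$.
Hence the local isomorphisms agree and glue.
Formula \eqref{eq-e} shows that the result commutes with base change and with isomorphisms of towers.
\end{proof}

\begin{example}
Let $\zeta$ be a primitive fifth root of unity and $t=\zeta+\zeta^{-1}$, so that $t^2+t-1=0$.
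Take $R=\Z$, $B=\Z[t]$ and $C=\Z[\zeta]$.
A quadratic algebra is its own discriminant algebra, so $\Delta_{B/R}$ has a generator of type $(-1,-1)$ and $\Delta_{C/B}$ has one of type $(t,1)$.
Since $\mathrm N(t)=-1$ and $\mathrm N(t^2-4)=5$, the norm of the latter also has type $(-1,-1)$. Now
\[(-1,-1)\ast(-1,-1)\ast(-1,-1)=(1,-6)\ast(-1,-1)=(-1,-31).\]
So $\Delta_{\Z[\zeta]/\Z}\cong\Z[X]/(X^2+X-31)$, in agreement with the direct calculation in \cite[Section 5]{BG1}.
\end{example}

\end{document}
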